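# Exact simulation of Lévy extrema and first passage in finite expected time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sample exactly, in finite expected time, the joint law of the position of a Lévy process, its supremum and the time of the supremum. The algorithm uses only the Lévy triplet. It applies to every Lévy process with a Gaussian part and Blumenthal–Getoor index below 2. It also applies to a large nonparametric class of pure-jump processes, including the CGMY, variance gamma, normal inverse Gaussian and strictly stable models. We then sample exactly the first-passage quintuple of stable-like processes of infinite variation, without any symmetry assumption.

## 1. The problem and previous results

Let $X$ be a Lévy process, $\bar X_T=\sup_{t\le T}X_t$, and $\tau_T$ the time of this supremum. The vector
$$\chi_T=(X_T,\bar X_T,\tau_T)$$
determines the drawdown, its duration, and barrier and lookback payoffs. González Cázares and Mijatović [1] describe exact simulation of the drawdown as out of reach except for stable processes and jump diffusions. They add that even in the stable case no two components of $\chi_T$ can be simulated jointly.

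The best previous results known to me are the following.

- **Exact extrema.** The supremum of a stable process, on its own, can be sampled exactly [2]. Stable convex minorants can be simulated to any prescribed tolerance [3]. At exponential times, position and supremum can be sampled when the Wiener–Hopf factors are explicit [4].
- **Approximate extrema.** Multilevel Monte Carlo reaches error $\varepsilon$ at cost $\varepsilon^{-2}$, for suitable payoffs, if the increments can be sampled [5] or the process is tempered stable [6]. For general pure-jump processes of index $\beta>1$, the costs in [1] are about $\varepsilon^{-2\beta}$ for Lipschitz payoffs, $\varepsilon^{-1-2\beta}$ for barriers, and up to $\varepsilon^{-6}$ for discontinuous functions of $\tau_T$.
- **Exact increments.** There are samplers for classes of subordinators [7] and methods based on characteristic functions [8]. A tractable sampler for tempered stable laws of infinite variation appeared in 2026 [9].
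- **Exact first passage.** This is known for classes of processes of bounded variation [10, 11], and for certain symmetric processes embedded in subordinated Brownian motion [12].

Theorem 1 gives an exact sampler for $\chi_T$ in a general class of processes. Theorem 2 treats first passage for asymmetric processes of infinite variation. To my knowledge both are new even for stable processes.

## 2. Results

Let $(b,\sigma^2,\nu)$ be the triplet of $X$ for the cutoff $1_{\{|x|<1\}}$. Put
$$b_r=b-\int_{r\le|x|<1}x\,\nu(dx),\qquad B_0=\{|x|\ge1\},\qquad B_j=\{2^{-j}\le|x|<2^{1-j}\}\quad(j\ge1).$$
Fix $\alpha\in(0,2)$, $A\ge1$ and $c\in(0,1/2]$. We assume one of two conditions.

**(G)** $\sigma>0$ and $\nu(B_j)\le A2^{\alpha j}$ for $j\ge1$.

**(J)** $\sigma=0$. There are numbers $g_j>0$ with $\sum g_j=\infty$, and intervals $I_j\subset B_j$ of length at least $c2^{-j}$, such that for $j\ge1$ and $i\ge0$,
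$$\nu(B_j)\le g_j,\qquad g_{j+i}\le A2^{\alpha i}g_j,\qquad \nu'_j:=\nu|_{B_j}-c\,g_j\,\mathrm{Unif}(I_j)\ge0 .$$
If $\alpha\ge1$, we also require $g_j\ge c2^{\delta j}$ for some $\delta>0$.

Condition (G) holds for some $\alpha$ and $A$ whenever $\sigma>0$ and the Blumenthal–Getoor index is below 2. Under (G) we set $g_j=2A2^{\alpha j}$, $c=1/2$ and $\nu_j'=\nu|_{B_j}$. Neither condition asks for a smooth Lévy density. Since space can be rescaled, both concern $\nu$ only near zero.

We write **(FV)** for (J) with $\alpha<1$. In that case $d=b-\int_{|x|<1}x\,\nu(dx)$ is the natural drift. In all other cases put $d=0$. The last condition is

**(P)** Either $d\ne0$, or there is $\rho>0$ with $\rho\le\mathbb P(X_t>0)\le1-\rho$ for all $t\in(0,T]$.

It suffices to check the second alternative for small $t$, because $\mathbb P(X_t>0)\ge\mathbb P(X_{t/n}>0)^n$, and similarly for the other sign.

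**Model of computation.** We use the real-number model, as in [1, §4.1] and [8]. The constants in (G) or (J) are known. The following operations have unit cost:

- arithmetic, comparisons, integer parts and elementary functions;
- drawing a uniform, Poisson or binomial variable;
- evaluating $\nu(I)$ for an interval $I$ away from zero, and $\int_Ix\,\nu(dx)$ if $I$ is also bounded;
- evaluating $G_j=g_1+\dots+g_j$ and $j(s)=\min\{j\ge1:G_j\ge s\}$;
- drawing one jump from $\nu|_{B_0}$ or $\nu_j'$, normalised.

In the examples below, $g_j$ is geometric or constant. After halving $c$, the measure $\nu'_j$ is then sampled by rejection with acceptance probability bounded below. No transition density or Wiener–Hopf factor is used.

**Theorem 1.** *Assume (G) or (J), let $T>0$, and let $1\le p<\frac12+\frac1\alpha$.*

*(a) $X_t$ can be sampled exactly, with running time bounded in $L^p$ uniformly in $t\le T$.*

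*(b) If (P) also holds, $\chi_T$ can be sampled exactly, with running time in $L^p$. In particular, the expected running time is finite.*

Hence plain Monte Carlo estimates $\mathbb E\varphi(\chi_T)$ without bias, with root mean square error $\varepsilon$ and expected cost $O(\varepsilon^{-2})$, for **every** payoff $\varphi$ of finite variance that can be evaluated at unit cost.

For first passage we use a stable-like class.

**(S)** $\sigma=0$ and $\nu(B_0)\le A$. On $(-1,1)$, $\nu$ has a density $f(x)\le A|x|^{-1-\alpha}$. The bound $f(x)\ge c|x|^{-1-\alpha}$ holds on $(0,1)$, and also on $(-1,0)$ if $\alpha<1$. Finally, $|b_r|\le Ar^{1-\alpha}$ for $r\le1$.

Up to the value of $A$, the condition on $b_r$ is automatic for $\alpha>1$, and it means $d=0$ for $\alpha<1$.

In Theorem 2 we also allow the evaluation of $f$, of the above interval integrals for the tilted measures $e^{\vartheta x}\nu(dx)$ on $(-1,1)$, and of $\int_{|x|<r}(e^{\vartheta x}-1-\vartheta x)\,\nu(dx)$ and its $\vartheta$-derivative.

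**Theorem 2.** *Assume (S) with $\alpha\in[1,2)$. For $a,T>0$ let $\varsigma=T\wedge\inf\{t:X_t>a\}$. The quintuple*
$$(\varsigma,\ X_{\varsigma-},\ X_\varsigma,\ \bar X_{\varsigma-},\ \tau_{\varsigma-})$$
*can be sampled exactly in expected time at most $C(1+T)$, uniformly in $a$.*

### Examples

**Lemma 3.** *(S) implies (J) and (P) for $T=1$, with constants depending only on $\alpha,c,A$.*

*Proof.* For (J), take $g_j$ proportional to $2^{\alpha j}$ and $I_j=[2^{-j},2^{1-j})$.

For $t\le1$, the processes $t^{-1/\alpha}X_{t\,\cdot}$ satisfy (S) with common constants. With probability bounded below, they have no jump in $B_0$ before time 1. With these jumps removed, their laws at time 1 form a relatively compact family, also as $X$ ranges over the class. Every limit is infinitely divisible, with a Lévy measure obeying the lower bound in (S). It therefore has support $\mathbb R$ [13, Thm 24.10]. The portmanteau theorem gives a uniform lower bound on the mass of each open half-line. ∎

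Under (G), condition (P) holds because $X_t/\sqrt t\Rightarrow N(0,\sigma^2)$. Without a Gaussian part, Theorem 1 covers the following processes, with any drift.

- **Stable and CGMY processes of index in $(0,1)\cup(1,2)$.** Use Lemma 3 for $X$ or $-X$, or use $d\neq0$. Monotone processes need only part (a).
- **Symmetric Cauchy, normal inverse Gaussian, generalised hyperbolic, Meixner and index-one CGMY processes.** Here $\alpha=1$ and $x(f(x)-f(-x))$ is bounded, so (S) holds.
- **Variance gamma processes.** Here (J) holds with constant $g_j$ and any $\alpha\in(0,1)$. If $d=0$, then $\mathbb P(X_t>0)\to1/2$, because $\mathrm{Beta}(t,t)\Rightarrow\frac12(\delta_0+\delta_1)$.

### Method

Suppose a random variable is the sum of an independent uniform variable and a number that can be approximated with certified errors. Dithering then samples it exactly. Accuracy $\varepsilon$ is needed with probability of order $\varepsilon$. So the expected cost is finite if accuracy $\varepsilon$ costs $\varepsilon^{-\theta}$ with $\theta<1$.

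Section 4 achieves this for the small jumps, for every $\alpha<2$. Section 5 produces exact increments that keep a spare uniform summand. Section 6 dithers all three coordinates of $\chi_T$. Section 7 reduces first passage to Theorem 1 by a subcritical recursion.

Dithering comes from quantisation theory [14]. Deciding by successive bounds is Devroye's series method [8]. Sampling rare deviations in advance by exponential tilting follows [15, 16, 17]. Blanchet and Zhang [18] turned certified approximations of diffusions into exact samples, but with infinite expected running time.

## 3. Three tools

Each algorithm has two layers. We first define an infinite random construction and identify the law of its output. We then show that the output can be computed from a finite part of the construction. Choosing that part adaptively cannot change the law.

Rescaling time, we take $T=1$ in Theorem 1. Constants $C$ depend only on $\alpha,A,c,\delta,\sigma,d,\rho$ and on upper bounds for $g_1$, $|b|$ and $\nu(B_0)$. The constants that the algorithm itself uses come from explicit estimates and do not involve $\rho$.

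### Random sums

For $Z_n\ge0$, any random index $N$ and $1\le p<q$, the inequalities of Minkowski and Hölder give
$$\Big\|\sum_{n\le N}Z_n\Big\|_p\le\sum_n\mathbb P(N\ge n)^{1/p-1/q}\,\|Z_n\|_q. \tag{1}$$
No independence is needed. Call a variable *light* if all its moments are finite. If $N$ is light and $\|Z_n\|_q$ grows polynomially, the right side of (1) is finite.

### Dithering

For $y\in\mathbb R$, $w>0$ and a fresh uniform variable $V$ on $(0,1)$, define
$$\langle y\rangle_w=w\big(\lceil y/w-V\rceil+V\big).$$

**Lemma 4.** *Given any data independent of $V$, including $y$ and $w$, the variable $\langle y\rangle_w$ is uniform on $[y,y+w)$, and $\Delta=\operatorname{dist}(y/w-V,\mathbb Z)$ is uniform on $[0,1/2]$. An approximation of $y$ with known error bound $\varepsilon$ determines $\langle y\rangle_w$ exactly once $2\varepsilon<w\Delta$.*

*Proof.* The number $\langle y\rangle_w/w$ is the unique point of $[y/w,y/w+1)$ congruent to $V$ modulo 1. This gives both laws. If $2\varepsilon<w\Delta$, the ceiling is constant over the error interval, and the algorithm sees this by testing its endpoints. ∎

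### Guarded draws

A *guarded draw at level $u\ge0$* has its own independent *flag*. The flag is raised with probability
$$\pi_u=1-\exp(-e^{-u})\in[e^{-u}/2,\ e^{-u}].$$
Averaged over its flag, the draw has the prescribed conditional law given the draws it depends on. If the flag is down, the draw satisfies a known bound. Guarding therefore leaves the joint law of all draws unchanged.

For a family with $\sum e^{-u}<\infty$, the raised flags are the support of a finite Poisson process with intensities $e^{-u}$. Our intensities are finite sums of products of geometric sequences. So **all raised flags of an infinite family can be generated at the start**, at light cost.

We use two kinds of guard. The first is for an exponential variable $E=-\log U$. Draw $U$ uniformly from $[\pi_u/2,1-\pi_u/2]$ if the flag is down, and from the rest of $(0,1)$ otherwise. When the flag is down,
$$e^{-u}/4\le E\le u+2. \tag{2}$$
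The second kind is given by the next lemma.

**Lemma 5.** *Let $Z$ be a real function of a random vector with law $\mathsf P$, and suppose $\mathsf E e^{\pm Z/s}\le e$. Suppose that at cost $m$ we can sample $\mathsf P$ and the tilted laws $\mathsf P_\pm\propto e^{\pm Z/s}\mathsf P$, and evaluate $Z$ and the normalising constants. Then there is a guarded draw from $\mathsf P$ at level $u$ with $|Z|\le s(u+3)$ whenever the flag is down. Its cost has $L^q$ norm at most $C_qm$ for every $q$.*

*Proof.* Put $\mathsf Q=(\mathsf P_++\mathsf P_-)/2$ and $\mathcal B=\{|Z|>s(u+3)\}$. On $\mathcal B$,
$$d\mathsf P/d\mathsf Q\le2e^{1-|Z|/s}\le2e^{-u-2}\le\pi_u.$$
In particular $\mathsf P(\mathcal B)<1/2$.

If the flag is raised, draw from $\mathsf Q$ and accept with probability $1_{\mathcal B}\,(d\mathsf P/d\mathsf Q)/\pi_u$. In all other cases, draw from $\mathsf P$ until the result lies outside $\mathcal B$. The accepted branch contributes exactly $\mathsf P|_{\mathcal B}$, so the other branch contributes $\mathsf P|_{\mathcal B^c}$. ∎

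The lemma applies in three cases. In each, tilting only changes the parameters of the distributions.

1. $Z$ is a centred Poisson variable with variance at most $s^2$, and $s\ge1$. Use $e^y-1-y\le y^2$ for $|y|\le1$.
2. $Z$ is a sum of $N$ independent centred two-valued terms of range at most $w$, grouped into binomials, and $s=w\sqrt N$. Use Hoeffding's lemma. Here $m$ is of the order of the number of binomials.
3. $Z$ is a sum of $N$ centred standard exponentials, and $s=2\sqrt N$. Use $-y-\log(1-y)\le y^2$ for $|y|\le1/2$.

## 4. Certified approximation of the small jumps

Put
$$\gamma=1-\frac\alpha2,\qquad\theta=\frac{2\alpha}{2+\alpha}<1,\qquad\text{so that}\quad \alpha(1-\theta)=\theta\gamma,\quad\frac1\theta=\frac12+\frac1\alpha .$$
For $i\ge0$ let $A_i=\{2^{-i}\le|x|<2^{1-i}\}$.

**Proposition 6.** *Let $\mu$ be a measure on $\{0<|x|<2\}$ whose masses and first moments on intervals can be evaluated. Suppose $\mu(A_i)\le\Lambda2^{\alpha i}$ with $\Lambda\ge1$, and let $u\ge0$. Using draws guarded at levels $u+i+k$, for $i,k\ge0$, one can construct $Y$ with*
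$$\log\mathbb Ee^{\mathrm izY}=\int(e^{\mathrm izx}-1-\mathrm izx)\,\mu(dx),$$
*together with approximations $Y_m$ and a variable $M$, such that the following hold for all $q$. Here $K$ is the largest $i+k$ with a raised flag, or $0$ if there is none.*

*(a) The cost of $Y_m$ has $L^q$ norm at most $C_q\Lambda(m+1)^22^{\theta m}$. Also $\|M\|_q\le C_q\Lambda$.*

*(b) For $m\ge K$, computing $Y_m$ also yields $M$, and*
$$|Y-Y_m|\le\varepsilon_m:=C\sqrt M\,(u+1)^2(m+1)^32^{-m}.$$

*(c) If no flag is raised, $|Y|\le C\sqrt\Lambda\,(u+1)^2$.*

*Proof.* Divide $[-2^{1-i},2^{1-i})$ into $2^k$ equal intervals and intersect them with $A_i$. These are the cells of depth $k$.

Draw the number $N_i\sim\mathrm{Poisson}(\mu(A_i))$ of jumps in $A_i$. To pass from depth $k-1$ to depth $k$, split the count of each occupied cell binomially between its two children, according to their masses. Let $S_{i,k}$ be the sum, over the cells of depth $k$, of the count times the $\mu$-barycentre. Put
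$$D_{i,0}=S_{i,0}-\int_{A_i}x\,\mu(dx),\qquad D_{i,k}=S_{i,k}-S_{i,k-1}\quad(k\ge1).$$
The counts are those of a Poisson random measure with intensity $\mu$. So $\sum_kD_{i,k}$ is the compensated sum of its points in $A_i$, and $Y=\sum_i\sum_kD_{i,k}$ has the stated law. Define
$$Y_m=\sum_{\gamma i+k\le m}D_{i,k}.$$

Guard $N_i$ at level $u+i$, with $s^2=\Lambda2^{\alpha i}$. For $k\ge1$, given the counts at depth $k-1$, the variable $D_{i,k}$ is a sum of $N_i$ independent centred terms of range at most $2^{3-i-k}$. Guard this whole layer of binomials as **one** draw, at level $u+i+k$. This keeps the cancellation between cells.

Let $M=\Lambda+\sum N_i2^{-\alpha i}$, where the sum runs over those $i$ whose flag $(i,0)$ is raised. We have $\mathbb P(K>m)\le C2^{-m}$ and $\|N_i\|_q\le C_q\Lambda2^{\alpha i}$. Hence (1) gives $\|M\|_q\le C_q\Lambda$.

For every $i$, flagged or not, $N_i\le M2^{\alpha i}(u+i+4)$. So whenever the flag $(i,k)$ is down,
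$$|D_{i,k}|\le8\sqrt M\,(u+i+k+4)^2\,2^{-\gamma i-k}.$$
For $m\ge K$ this applies to every term omitted from $Y_m$. There are at most $C(l+1)$ pairs with $l<\gamma i+k\le l+1$, and for these $i+k\le C(l+1)$. Summing over $l\ge m$ proves (b). Summing all the terms with $M=\Lambda$ proves (c).

The layer $(i,k)$ involves at most $\min(2^k,N_i)$ occupied cells. The $L^q$ norm of its cost is therefore at most
$$C_q\Lambda\min(2^k,2^{\alpha i})\le C_q\Lambda\,2^{\theta k+(1-\theta)\alpha i}=C_q\Lambda\,2^{\theta(\gamma i+k)}.$$
Summing over the $O((m+1)^2)$ pairs in $Y_m$ proves (a). ∎

## 5. Exact increments with a spare uniform summand

Put $\kappa(s)=2^{-j(s)}$. The growth condition on $g_j$ gives $G_{j+i}\le C2^{\alpha i}G_j$. Since $G_{j(s)-1}<s\le G_{j(s)}$, it follows that
$$\kappa(s)\le Cs^{-1/\alpha}\quad(s>0),\qquad \kappa(vs)\le Cv^{-1/\alpha}\kappa(s)\quad(v\ge1,\ s>G_1). \tag{3}$$
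Define $\lambda$ and an error scale $a_n$ by
$$\lambda=\frac{1-\alpha}{16},\quad a_n=e^{-\lambda n/3}\kappa(e^{\lambda n})\quad\text{under (FV)};\qquad \lambda=\frac1{16},\quad a_n=e^{-\lambda n/3}\quad\text{otherwise}.$$
Let $h(x)=\min\{n\ge0:a_n\le x\}$. Because $a_{n+1}\le e^{-\lambda/3}a_n$,
$$\sum_{k>n}a_k\le Ca_n,\qquad h(vx)\le h(x)+1+C\log(1/v)\quad(0<v\le1). \tag{4}$$

**Proposition 7.** *For $t\in(0,1]$ and $n\ge0$ there is a procedure $\mathrm{Inc}(t,n)$ that returns exact numbers $R$ and $W>0$. The levels of its flags do not depend on $t$, and their total intensity is at most $Ce^{-\lambda n}$. Moreover:*

*(a) $R+WU$ has the law of $X_t-dt$, for an independent uniform $U$.*

*(b) The cost has $L^p$ norm at most $C_p(n+1)^2$ for $1\le p<1/\theta$.*

*(c) There is a constant $n_*$ with the following property. If $n\ge n_*$, $t\le e^{-n/4}$ and no flag is raised, then $|R|+W\le a_n$. If in addition $d\ne0$, then $|R|+W<|d|t$.*

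*(d) $\|h(W)\|_q\le C_q(1+\log(1/t))$ for every $q$.*

Taking $n=0$ gives Theorem 1(a).

*Proof.* Put $u=\lambda n$.

**Step 1: large jumps.** Sample the jumps in $B_0$ up to time $t$, using exponential waiting times. Guard the first standard exponential at level $u$.

**Step 2: the leading small jumps.** Let $\Gamma_l=E_1+\dots+E_l$ be the arrivals of a unit-rate Poisson process, with $E_l$ guarded at level $u+l$. Assign the arrival $\Gamma_l$ to the band $j=j(\Gamma_l/t)$. Mark each arrival independently with probability $c$.

An unmarked arrival produces a jump according to the sub-probability measure $\nu_j'/((1-c)g_j)$. A marked arrival produces a uniform jump in $I_j$ under (J), and nothing under (G). All these jumps together form a Poisson process with intensity $t\nu$ on $\{|x|<1\}$.

Stop at the second marked arrival. Call its index $\eta$, its time $\Gamma$ and its band $J$. The index $\eta$ is a sum of two geometric variables, which we obtain by rounding scaled exponentials guarded at level $u$. The time $\Gamma$ is gamma distributed with shape 2 and rate $c$. Let $\Sigma$ be the sum of the large jumps and of the unmarked jumps before $\Gamma$.

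**Step 3: the remaining jumps.** By the strong Markov property, the later arrivals give a Poisson process with intensity
$$\mu=\frac{tG_J-\Gamma}{g_J}\,\nu|_{B_J}+t\,\nu|_{\{|x|<2^{-J}\}}.$$
If $J\ge2$, then $tg_{J-1}<\Gamma$. So in all cases $\mu(B_{J+i})\le\Lambda2^{\alpha i}$ with $\Lambda=C(1+\Gamma)$. Apply Proposition 6, conditionally, after scaling space by $2^J$. It gives the compensated sum $Y$ of these jumps, with error bounds $2^{-J}\varepsilon_m$.

**Step 4: two uniform summands.** Under (J), write the two marked jumps as $z_l+W_lU_l$, $l=1,2$. Here $z_l$ and $W_l$ are the left endpoint and the length of the corresponding interval.

Under (G), put $W_l=\sigma\sqrt{2t}\,\omega_l$ and $z_l=-W_l/2$, where $\omega_1,\omega_2$ are the norms of independent three-dimensional standard Gaussian vectors. Since $\omega_l(2U_l-1)$ is standard normal, $\sum_l(z_l+W_lU_l)$ has the law of the Gaussian part of $X_t$. We generate $\omega_l^2$ as $2E+2E'\cos^2(2\pi V')$, with $V'$ uniform and $E,E'$ guarded at level $u$.

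Let
$$\zeta=(b-d)t-\int_{|x|<1}x\,(t\nu-\mu)(dx).$$
The measure in this integral has mass at most $\Gamma$ and is supported away from zero. The procedure returns
$$R=\zeta+\Sigma+z_1+z_2+\langle Y\rangle_{W_1},\qquad W=W_2.$$
Part (a) follows from the Lévy–Itô decomposition and Lemma 4.

**Proof of (b).** Under (J), $2^{-J}/W_1\le1/c$. Under (G), the bound (3) and $\kappa\le1$ give $2^{-J}\le C\sqrt{t/\Gamma}$, so $2^{-J}/W_1\le C/(\omega_1\sqrt\Gamma)$. In both cases $\|2^{-J}/W_1\|_2\le C$.

Let $N$ be the first $m\ge K$ at which the dither is determined. By Lemma 4 and the Cauchy–Schwarz inequality,
$$\mathbb P(N>m)\le\mathbb P(K>m)+4\,\mathbb E[2^{-J}\varepsilon_m/W_1]\le C(u+1)^2(m+1)^32^{-m}.$$
Choose $q$ with $1/p-1/q>\theta$, and combine (1) with Proposition 6(a). The other steps have light cost. This proves (b).

**Proof of (c).** The assumption gives $t\le e^{-4u}$, and under (FV) it gives $t^{1-\alpha}\le e^{-4u}$. With no flag raised and $u$ large, (2) shows that there is no large jump and that
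$$\eta\le C(u+1),\qquad\omega_l\le C(u+1),\qquad\Gamma\le C(u+1)^2,\qquad\Gamma_1\ge e^{-u}/11.$$
Put $\kappa_*=\kappa(e^{-u}/(11t))$. Then $2^{-J}$ and the moduli of all jumps are at most $2\kappa_*$. With Proposition 6(c) we get
$$|R-\zeta|+W\le C(u+1)^3(\kappa_*+\sigma\sqrt t).$$

Outside (FV), the Cauchy–Schwarz inequality gives $|\zeta|\le|b|t+C\sqrt{\Gamma t}$, and (3) gives $\kappa_*\le Ce^{-3u/2}$. Hence $|R|+W\le e^{-u/3}$ for large $u$.

Under (FV), $\zeta=\int x\,\mu(dx)$, so $|\zeta|\le C\Lambda2^{-J}$. Thus $|R|+W\le C(u+1)^3\kappa_*$. By (3), for large $u$,
$$\kappa_*\le\kappa(e^{2u})\le Ce^{-u}\kappa(e^u),\qquad \kappa_*\le Ct\,(t^{1-\alpha}e^u)^{1/\alpha}\le Cte^{-3u}.$$
These two bounds give the two assertions.

**Proof of (d).** Under (G), use $W=\sigma\sqrt{2t}\,\omega_2$. Under (J), $W\ge c\,\kappa(\Gamma/t)$. If $\alpha<1$, then $a_m\le W$ as soon as $e^{\lambda m}\ge\max(\Gamma/t,c^{-3})$. If $\alpha\ge1$, the lower bound on $g_j$ gives $\kappa(s)\ge C^{-1}\min(1,s^{-1/\delta})$. In each case $h(W)$ is at most $C\log(1/t)$ plus a light variable whose law does not depend on $t$ or $n$. ∎

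## 6. Proof of Theorem 1(b)

Let $L_0=1$, $L_k=\exp(-E_1-\dots-E_k)$ and $\ell_k=L_{k-1}-L_k$, where the $E_k$ are independent standard exponentials. Given these, let the $\xi_k$ be independent with the laws of $X_{\ell_k}$. The stick-breaking representation ([19]; [5, Thm 1]) states that
$$\chi_1\overset d=\sum_{k\ge1}\big(\xi_k,\ \xi_k1_{\{\xi_k>0\}},\ \ell_k1_{\{\xi_k>0\}}\big). \tag{5}$$
Our marginals have no atoms, so the convention for ties is irrelevant.

### 6.1 A certified version of the series

Draw the $E_k$ in consecutive blocks. Block $i$ has size $16(i+3)^2$ and is guarded at level $i$ by Lemma 5. If its flag is down, its sum is at least half its size. Let $i_0$ be the last flagged block, or $0$ if there is none. Then
$$\ell_k\le L_{k-1}\le e^{-k/4}\qquad\text{for }k\ge C(i_0+1)^3.$$

Let $(R_k,W_k)$ be the outputs of independent calls $\mathrm{Inc}(\ell_k,k)$. Put $\xi_k=d\ell_k+R_k+W_kU_k$, with independent uniforms $U_k$.

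Generate all flags at the start. From them we compute a light index $n_0$ such that the last display and Proposition 7(c) apply to every $k\ge n_0$. By (4),
$$L_n\le e^{-n/4},\qquad\sum_{k>n}|\xi_k-d\ell_k|\le Ca_n\qquad(n\ge n_0). \tag{6}$$

Computing the first $n$ terms is called working to *depth* $n$. Its cost has $L^q$ norm at most $C_qn^3$ for each $q<1/\theta$. By (1), **working to a light depth has cost in $L^p$** for every $p<1/\theta$.

We also have $\|\log(1/\ell_k)\|_q+\|h(W_k)\|_q\le C_qk$ for all $q$. By (1), these variables remain light when $k$ is replaced by a light random index.

### 6.2 The case $d\ne0$

For $k\ge n_0$, the variable $\xi_k$ has the sign of $d$, whatever the value of $U_k$. If $d<0$, then $\bar X_1$ and $\tau_1$ in (5) are finite sums over $k<n_0$. If $d>0$, the same holds for $X_1-\bar X_1$ and $1-\tau_1$.

It remains to produce $X_1=d+\sum_k(R_k+W_kU_k)$. Let $y$ be this expression without the term $W_{n_0}U_{n_0}$, and output $\langle y\rangle_{W_{n_0}}$. The index $n_0$ depends only on the flags. So this replaces $U_{n_0}$ by another conditionally uniform variable and preserves the joint law. By (4), (6) and Lemma 4, the depth needed is at most
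$$n_0+h(W_{n_0})+C(1+\log(1/\Delta)),$$
which is light.

### 6.3 The case $d=0$

Let $k$ be the first odd index with $\xi_k>0\ge\xi_{k+1}$. By (P), $k$ has a geometric tail. We shall resample these two terms.

Condition on $k$, on $(L_j)_{j\ne k}$ and on $(\xi_j)_{j\ne k,k+1}$. Define a *proposal law* for $(\ell,\ell',\xi,\xi')$ as follows. Take $L$ with density proportional to $1/x$ on $(L_{k+1},L_{k-1})$. Put $\ell=L_{k-1}-L$ and $\ell'=L-L_{k+1}$. Then take $\xi,\xi'$ independent, with the laws of $X_\ell$ and $X_{\ell'}$.

The density of $(L_1,\dots,L_n)$ is $\prod_{j\le n}L_{j-1}^{-1}$. Therefore the conditional law of $(\ell_k,\ell_{k+1},\xi_k,\xi_{k+1})$ is the proposal law conditioned on $\xi>0\ge\xi'$. Replacing the two terms by a fresh rejection sample from this law preserves (5).

For every value of $L$, the acceptance probability is at least $\rho^2$. This has two consequences. First, the number of trials is light. Second, the law of a proposed pair $(\ell,\ell')$ is at most $\rho^{-2}$ times the law of $(\ell_k,\ell_{k+1})$. Hence
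$$\log\big(1/\min(\ell,\ell')\big)\ \text{ is light.} \tag{7}$$

Let $\tau^\circ$, $S_+^\circ$ and $S_-^\circ$ be the sums, over $j\ne k,k+1$, of $\ell_j1_{\{\xi_j>0\}}$, $\xi_j1_{\{\xi_j>0\}}$ and $\xi_j1_{\{\xi_j\le0\}}$. We now construct one trial, using fresh randomness, in which the three totals
$$\tau=\tau^\circ+\ell,\qquad S_+=S_+^\circ+\xi,\qquad S_-=S_-^\circ+\xi'$$
are computed exactly. The proposal itself is only ever approximated.

**The time.** Draw $L^*$ with the density of $L$, and an independent uniform $U^*$. Put $H=\min(L_{k-1},L^*/U^*)$. The joint density of $(L^*,L^*/U^*)$ at $(x,y)$ is proportional to $y^{-2}1_{\{x<y\}}$. So, given $H$, the variable $L^*$ is uniform on $(L_{k+1},H)$.

Put $w=H-L_{k+1}$ and
$$\tau=\langle\tau^\circ+L_{k-1}-H\rangle_w,\qquad\ell=\tau-\tau^\circ,\qquad\ell'=L_{k-1}-L_{k+1}-\ell.$$
By Lemma 4, $(\ell,\ell')$ has the proposal law, conditionally on the whole construction of §6.1. At depth $n>k$ we know $\tau^\circ$ to within $L_n$. Since $w\ge\ell'$, (6) and (7) show that a light depth determines $\tau$.

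**Increments over the unknown lengths.** We cannot call $\mathrm{Inc}$ at $\ell$ or $\ell'$, because these numbers are not known exactly. Instead we cut them into known pieces.

For $m>k$, let $\tau_m^\circ$ be the part of $\tau^\circ$ with $j\le m$. Define the computable numbers
$$s_m=\tau-\tau^\circ_m-L_m,\qquad s'_m=L_{k-1}-L_{k+1}-\tau+\tau_m^\circ.$$
Since $L_m=\sum_{j>m}\ell_j$,
$$\ell=s_m+\sum_{j>m}\ell_j1_{\{\xi_j\le0\}},\qquad\ell'=s_m'+\sum_{j>m}\ell_j1_{\{\xi_j>0\}}. \tag{8}$$
Take the first $m>k$ with $\min(s_m,s'_m)\ge L_m$. This inequality holds once $2L_m\le\min(\ell,\ell')$, so $m$ is light. It also implies $s_m\ge\ell/2$ and $s_m'\ge\ell'/2$.

Let $(R,W)$ and $(R',W')$ come from fresh calls $\mathrm{Inc}(s_m,0)$ and $\mathrm{Inc}(s_m',0)$. By (7) and Proposition 7(d), $h(W)$ and $h(W')$ are light.

Let $(\tilde\xi_j)$ be a fresh copy of the increments of §6.1, over the same lengths $\ell_j$ and with its own flags. It satisfies (6) beyond a computable light index. Put
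$$S_+=\Big\langle S_+^\circ+R+\sum_{j>m}\tilde\xi_j1_{\{\xi_j\le0\}}\Big\rangle_W,\qquad S_-=\Big\langle S_-^\circ+R'+\sum_{j>m}\tilde\xi_j1_{\{\xi_j>0\}}\Big\rangle_{W'},$$
and define $\xi=S_+-S_+^\circ$ and $\xi'=S_--S_-^\circ$.

Condition on the construction of §6.1 and on $H$ and $\tau$. By Lemma 4 and Proposition 7(a), $\xi$ and $\xi'$ are sums of two disjoint families of independent increments of $X$. By (8), the durations in these families add up to $\ell$ and $\ell'$. So $(\ell,\ell',\xi,\xi')$ has exactly the proposal law.

At any depth $n$ beyond the light indices already introduced, both dithered quantities are known to within $Ca_n$. By (4) and Lemma 4, a light depth determines $S_+$ and $S_-$.

**The acceptance test.** Given everything except its own dither, $\xi$ is uniform on an interval of length $W$. Thus $\mathbb P(|\xi|\le vW)\le2v$, and (4) shows that $h(|\xi|)$ is light. The same holds for $\xi'$. Since $S_\pm^\circ$ are known to within $Ca_n$ at depth $n$, a light depth decides whether $\xi>0\ge\xi'$.

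At the first accepted trial, output $(S_++S_-,\,S_+,\,\tau)$. This vector has the law (5). The costs of the trials, counted without reuse of earlier work, are identically distributed and lie in $L^q$ for every $q<1/\theta$. The number of trials is light. A final use of (1) puts the total cost in $L^p$. ∎

All the bounds above depend only on the constants listed in Section 3. By Lemma 3, the expected cost is therefore bounded uniformly over all processes that satisfy (S) with given constants.

## 7. Proof of Theorem 2

The quintuples of consecutive pieces of a path determine the quintuple of their concatenation. So it suffices to treat $T\le1$.

For $r\le1$ and $0\le\vartheta\le2/r$, let $X^{\vartheta,r}$ be the process obtained from $X$ by removing the jumps of modulus at least $r$ and applying the Esscher transform with parameter $\vartheta$. On $(-r,r)$, its Lévy density is within a factor $e^2$ of $f$. For $v\le r$, its drift $b_v$ differs from that of $X$ by
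$$\int_{|x|<v}x(e^{\vartheta x}-1)\,\nu(dx)=O(\vartheta v^{2-\alpha})=O(v^{1-\alpha}).$$
Two facts follow, uniformly in $\vartheta$ and $r$.

- For $t\le r^\alpha$, the process $t^{-1/\alpha}X^{\vartheta,r}_{t\,\cdot}$ satisfies (S) with fixed constants. So Theorem 1 samples the vector $\chi_t$ of $X^{\vartheta,r}$ at bounded expected cost.
- The cumulant $\psi(z)=\log\mathbb E\exp(zX_1^{\vartheta,r})$ satisfies $|\psi(\pm1/r)|\le C_0r^{-\alpha}$.

Let $K\ge2C_0+2$ be a constant to be chosen later, and put $\varrho=e^{C_0-K}<1/2$.

**The algorithm.** A *call* returns the quintuple of $X^{\vartheta,r_0}$ for a given level and a horizon at most $r_0^\alpha$. The root call does this for $X$ itself, with $\vartheta=0$ and $r_0=1$. A call repeats the following step until passage occurs or the horizon is reached.

1. Let $D$ be the current distance to the level. Put $r=\min(D/K,r_0/2)$ and $Y=X^{\vartheta,r}$. Draw the waiting time $\mathbf e$ for the next jump of modulus at least $r$. Let $t$ be the minimum of $r^\alpha$, $\mathbf e$ and the remaining time.
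2. With probability $\varrho$, make a recursive call for $X^{\vartheta+1/r,\,r}$, with level $D$ and horizon $t$. If it reports passage at time $s$ and position $y$, accept its output with probability
$$\varrho^{-1}\exp\big(-y/r+s\,\psi(1/r)\big),$$
where $\psi$ is the cumulant of $Y$. On acceptance, append the output and finish.
3. In all other cases, sample the vector $\chi_t$ of $Y$ until $\bar Y_t\le D$, and append it. If $t=\mathbf e$, append a jump of modulus at least $r$.

The recursive call is admissible, because $\vartheta+1/r\le2/r_0+1/r\le2/r$. The acceptance probability is at most 1, because $y\ge D\ge Kr$ and $s\le r^\alpha$.

**One call with exact subcalls.** Suppose for now that recursive calls are answered exactly. The exponential in step 2 is the Esscher likelihood ratio at the passage time. So the accepted branch has exactly the law of the quintuple of $Y$, restricted to passage by time $t$. Step 3 supplies the complementary law. It needs at most two attempts on average, since passage has probability at most $\varrho$. The steps therefore follow a true path of the process.

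We bound the expected number of steps.

*Steps with $D\ge r_0/2$.* Here $r\ge r_0/(2K)$. Apart from the last one, each such step either lasts at least $(r_0/(2K))^\alpha$ or ends with a jump of modulus at least $r_0/(2K)$. The horizon is at most $r_0^\alpha$, so the expected number of these steps is at most $CK^\alpha$.

*Steps with $D<r_0/2$.* Here $r=D/K$, and $\mathbf e$ has rate at most $Cr^{-\alpha}$. If the remaining time is at most $r^\alpha$, the call ends at this step with probability at least $e^{-C}$.

Otherwise, the lower bound on $f$ shows that with probability at least $C^{-1}K^{-\alpha}$ we have $\mathbf e\le r^\alpha$ and the jump lies in $(3D/2,2D)$. Given this event, Chernoff's bound gives
$$\mathbb P(Y_{\mathbf e}\le-D/2)\le e^{C_0-K/2}\le1/2.$$
So each such step ends the call with conditional probability at least $C^{-1}K^{-\alpha}$.

A call thus makes at most $C_1K^\alpha$ steps on average, with $C_1$ independent of $K$. It makes at most $C_1K^\alpha e^{C_0-K}$ recursive calls on average. Fix $K$ so that this number is at most $1/2$.

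**The recursion.** Let $\mathcal A_n$ be the algorithm in which calls at recursion depth $n$ are answered by an exact oracle at no cost. By induction, $\mathcal A_n$ is exact. Its expected number of calls at depth $i\le n$ is at most $2^{-i}$. So its expected cost is bounded uniformly in $n$ and $a$.

The actual algorithm agrees with $\mathcal A_n$ unless a call at depth $n$ occurs, and this has probability at most $2^{-n}$. Letting $n\to\infty$ shows that it halts almost surely and is exact. Fatou's lemma bounds its expected cost. ∎

## 8. Scope

Theorem 1 does not cover Blumenthal–Getoor index exactly 2, or pure-jump processes outside (J), such as those with a singular Lévy measure. Part (b) excludes processes that violate (P), such as the asymmetric Cauchy process. Theorem 2 does not cover processes that creep upwards, in particular those with a Gaussian part. The results concern the real-number model. I have not implemented the algorithms or optimised their constants.
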